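\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Noncontractible periodic orbits in cotangent bundles\\
       and the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Aa}{{\mathcal{A}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\Pp}{{\mathcal{P}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\by}{{\mathbf{y}}}
\newcommand{\bz}{{\mathbf{z}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.} {\it #2}\par\smallskip}

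\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a nontrivial free homotopy class of loops in a closed
Riemannian manifold, and let $\ell_\alpha$ be its minimal length. Weber
proved, by Floer homology, that a compactly supported Hamiltonian on the
open unit cotangent disc bundle has a 1-periodic orbit in the class
$\alpha$ if it is at most $-\ell_\alpha$ on the zero section. We give a
short finite dimensional proof of this theorem, with the sharp constant
and the bound on the action. The action functional is replaced by a
finite sum over a geodesic polygon. The Brouwer degree provides an almost
critical point of this sum, and the Arzel\`a--Ascoli theorem turns these
points into an orbit as the mesh tends to zero.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Consider a closed connected Riemannian manifold $M$, viewed as the zero
section of its cotangent bundle. We use the metric to identify $T^*M$
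with $TM$, write points as $z=(x,y)$ with $y\in T_xM$, and set
$DT^*M:=\{|y|<1\}$. The Levi-Civita connection splits the gradient of a
Hamiltonian $H_t$ into a horizontal part $\nabla_xH_t$ and a vertical
part $\nabla_yH_t$, both with values in $T_xM$. With the convention
$dH_t=\iota(X_{H_t})\Omega_{can}$, where $\Omega_{can}=dx\wedge dy$, the
equation $\dot z=X_{H_t}(z)$ reads
\[
   \dot x=\nabla_yH_t(x,y),\qquad \nabla_ty=-\nabla_xH_t(x,y).
\]
A \emph{1-periodic orbit} is a solution on $[0,1]$ with $z(0)=z(1)$, and
its \emph{symplectic action} is
\[
   \Aa_H(z):=\int_0^1\bigl(\inner{y}{\dot x}-H_t(x,y)\bigr)\,dt .
\]
Given a free homotopy class $\alpha$ of loops in $M$, we write
$\Pp(H;\alpha)$ for the set of 1-periodic orbits with $[x]=\alpha$, and
$\ell_\alpha$ for the infimum of the lengths of the closed geodesics in
$\alpha$. Constant loops count as geodesics.

\begin{theoremABC}[Existence of a 1-periodic orbit]\label{thm:A}
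Let $\alpha$ be a free homotopy class of loops in $M$, and let $c>0$
satisfy $c\ge\ell_\alpha$. If $H\in C^\infty([0,1]\times DT^*M)$ has
compact support and
\[
   H\le-c\quad\text{on }[0,1]\times M,
\]
then there is an orbit $z\in\Pp(H;\alpha)$ with $\Aa_H(z)\ge c$.
\end{theoremABC}

If $\alpha$ is nontrivial, then $\ell_\alpha>0$, because loops shorter
than the injectivity radius are contractible. The condition $c>0$ is then
automatic, and the statement is the main theorem of
Weber~\cite[Theorem~A]{We06}.

After the work of Gatien and Lalonde~\cite{GL} on noncontractible orbits,
Biran, Polterovich and Salamon~\cite{BPS} proved the theorem for flat
tori and for negatively curved manifolds. Weber settled the general case,
and Gong and Xue~\cite{GX} extended it to Finsler metrics. Benedetti and
Kang~\cite{BK} describe the result in terms of positive symplectic
homology. All proofs known to us rest on action filtered Floer homology,
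and for general $M$ they also need its identification with the homology
of the free loop space (see~\cite{SW}, for example).

The proof given here uses the Jacobi equation, the homotopy invariance of
the Brouwer degree, and the Arzel\`a--Ascoli theorem. We extend $H$ to a
Hamiltonian $K$ on $T^*M$ which grows linearly, with slope a little
larger than $\ell_\alpha$, and replace the action by the sum
\[
   S=\sum_{j=0}^{N-1}\Bigl(\inner{y_j}{\exp_{x_j}^{-1}x_{j+1}}
     -\tfrac1N K_{j/N}(x_j,y_j)\Bigr).
\]
This is a function on a vector bundle over the manifold of geodesic
$N$-gons in the class $\alpha$. On the zero section $S\ge c$. On the
fibre over a short closed geodesic $S$ tends to $-\infty$. A descending
flow cannot pull a large ball in that fibre off the zero section, and so
$S$ has almost critical points with $S\ge c$. They are approximate closed
orbits. The extension is chosen so that orbits outside the support of $H$
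have action less than $c$. This one inequality bounds the approximate
orbits, and it also places their limit in the region where $K=H$.

The ingredients have well known sources. Deforming fibres against the
zero section is the idea of Hofer and Viterbo~\cite{HV}, who proved the
nearby existence theorem for hypersurfaces enclosing $M$ in an infinite
dimensional setting. Asselle and Starostka~\cite{AS} simplified their
argument by means of fractional Sobolev spaces, and~\cite{We06} records
Viterbo's expectation that the method of~\cite{HV} should also yield
multiplicity results. Discretizations of the action go back to
Chaperon~\cite{Ch} and Laudenbach and Sikorav~\cite{LS}; for periodic
orbits in cotangent bundles see Gol\'e~\cite{Go}, Viterbo~\cite{Vi} and
Kragh~\cite{Kr}. Our $S$ is a first order version of Kragh's function,
and from his construction we also take the device of switching off the
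horizontal gradient near polygons with a long edge. The degree argument
is that of Rabinowitz's saddle point theorem~\cite{Ra}, and the weighted
notion of almost critical point is Cerami's~\cite{Ce}. Radial extensions
and the action of their orbits are standard tools~\cite{HZ,BPS}. What
makes the present combination short is that $S$ need not reproduce the
orbits exactly, and that we never need an actual critical point of $S$.
Thus generating functions, the Palais--Smale condition and the structure
of the length spectrum play no role.

Theorem~\ref{thm:A} determines the \emph{relative
Biran--Polterovich--Salamon (BPS) capacity}. For $a\in[-\infty,\infty)$,
the number $c_{BPS}(DT^*M,M;\alpha,a)$ is the infimum of those $c>0$ for
which every $H\in C_0^\infty(S^1\times DT^*M)$ with $H\le-c$ on
$S^1\times M$ has an orbit in $\Pp(H;\alpha)$ of action at least $a$.
Here $S^1=\R/\Z$.

\begin{theoremABC}[BPS-capacity, \cite{We06}]\label{thm:B}
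For all $\alpha$ and $a$,
\[
   c_{BPS}(DT^*M,M;\alpha,a)=\max\{\ell_\alpha,a\}.
\]
\end{theoremABC}

In particular, the constant $\ell_\alpha$ in Theorem~\ref{thm:A} is
optimal. Finiteness of this capacity is all that is needed to deduce
Theorems~B and~C of~\cite{We06}, on dense existence and on closed
characteristics, from~\cite[Section~3.4]{BPS}. The computation of
symplectic homology in~\cite{We06} is bypassed here, not reproved.

Section~\ref{sec:action} introduces $K$ and $S$ and computes the gradient
of $S$. In Section~\ref{sec:critical} we find almost critical points and
bound them independently of $N$. Section~\ref{sec:orbits} contains the
passage to the limit and the proofs of both theorems.

\section{Discrete action}\label{sec:action}

From now on $\alpha$, $c$ and $H$ are as in Theorem~\ref{thm:A}, and $H$
is extended by zero to $T^*M$. Constants called $C$, and those implied by
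$O(\cdot)$, may change from line to line. They never depend on the number
$N$ of vertices.

\subsection{A Hamiltonian linear at infinity}

Choose $\rho\in(0,1)$ such that $H$ vanishes wherever $|y|\ge\rho$. Since
$\ell_\alpha\rho<c$, there are numbers $\lambda$ and $b$ with
\[
   \ell_\alpha<\lambda,\qquad \lambda\rho<b<c.
\]
Fix a closed geodesic $\gamma:S^1\to M$ in the class $\alpha$ of length
$\ell<\lambda$. Let $h:[0,\infty)\to\R$ be a smooth function which
vanishes on $[0,\rho]$ and satisfies $0\le h'\le\lambda$ everywhere and
$h'=\lambda$ on $[b/\lambda,\infty)$. Then $h(r)\ge\lambda r-b$ for all
$r\ge0$. Define
\[
   K_t(x,y):=H_t(x,y)+h(|y|),\qquad
   G_t(x,y):=\inner{y}{\nabla_yK_t(x,y)}-K_t(x,y).
\]
Along an orbit of $K$, the function $G$ is the integrand of the action.
We shall use four properties.
\begin{enumerate}
\item[(K1)] $K\le-c$ on the zero section.
\item[(K2)] $K_t(x,y)\ge\lambda|y|-C$.
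\item[(K3)] $\nabla_xK$ and $\nabla_yK$ are bounded.
\item[(K4)] $G_t(x,y)\le b<c$ whenever $|y|\ge\rho$.
\end{enumerate}
The first two are clear. The third holds because $h(|y|)$ has horizontal
gradient zero and vertical gradient of norm at most $\lambda$. For the
fourth, if $r=|y|\ge\rho$, then
$G=rh'(r)-h(r)\le\lambda r-(\lambda r-b)=b$.

\subsection{The action of a polygon}

Let $\kappa>0$ be such that the curvature tensor satisfies
$|R(\xi,v)v|\le\kappa|v|^2|\xi|$. Fix $\delta>0$ smaller than the
injectivity radius and with $\kappa\delta^2\le1$. For an integer $N\ge2$
put $\tau:=1/N$ and $t_j:=j\tau$.

A \emph{polygon} is a point $\bx=(x_0,\dots,x_{N-1})\in M^N$ such that
$d(x_j,x_{j+1})<\delta$ for all $j$. Indices of points and vectors are
read modulo $N$. The $j$-th \emph{edge} is the shortest geodesic from
$x_j$ to $x_{j+1}$. Let $P_j:T_{x_j}M\to T_{x_{j+1}}M$ be parallel
transport along it, and set
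\[
   v_j:=\exp_{x_j}^{-1}(x_{j+1})\in T_{x_j}M .
\]
The edges form a loop whose free homotopy class depends locally
constantly on $\bx$. Hence the set $B$ of polygons in the class $\alpha$
is open in $M^N$, and its subset
\[
   B_0:=\{\bx\in B:\ |v_j|\le\delta/2\text{ for all }j\}
\]
is compact. Let $E:=TB$, with the product metric and the product
connection. Its points are written $\bz=(\bx,\by)$, with components
$z_j=(x_j,y_j)\in TM$, and its zero section is called $\Oo$. The
\emph{discrete action} is the smooth function
\[
   S:E\to\R,\qquad
   S(\bz):=\sum_{j=0}^{N-1}
   \bigl(\inner{y_j}{v_j}-\tau K_{t_j}(z_j)\bigr).
\]
Its gradient has a horizontal part $\nabla_\bx S=(\nabla_{x_j}S)_j$ and a
vertical part $\nabla_\by S=(\nabla_{y_j}S)_j$.

\begin{lemma}[Gradient]\label{le:gradient}
For $0\le j<N$ we have
\begin{align}
   \nabla_{y_j}S&=v_j-\tau\nabla_yK_{t_j}(z_j),\label{eq:vert}\\
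   \nabla_{x_j}S&=P_{j-1}y_{j-1}-y_j-\tau\nabla_xK_{t_j}(z_j)+\eps_j,
   \label{eq:hor}
\end{align}
where $|\eps_j|\le\kappa\bigl(|v_{j-1}|^2|y_{j-1}|+|v_j|^2|y_j|\bigr)$.
Moreover,
\begin{equation}\label{eq:euler}
   S(\bz)=\inner{\by}{\nabla_\by S}+\tau\sum_{j=0}^{N-1}G_{t_j}(z_j).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:vert} is immediate, and it implies~\eqref{eq:euler}.

Let the endpoints $x_j$ and $x_{j+1}$ of an edge move with a parameter
$s$, with initial velocities $\xi$ and $\xi'$. The geodesics
$t\mapsto\exp_{x_j}(tv_j)$, $t\in[0,1]$, give a Jacobi field $J$ with
$J(0)=\xi$, $J(1)=\xi'$ and $\nabla_tJ(0)=\nabla_sv_j$. In a parallel
orthonormal frame we have $|J''|\le\kappa|v_j|^2|J|\le|J|$. The function
$J$ differs from the affine function with the same boundary values by at
most $\frac18\max|J''|$, so that $\max|J|\le2(|\xi|+|\xi'|)$. Taylor's
formula $|J(1)-J(0)-J'(0)|\le\frac12\max|J''|$ now gives
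\begin{equation}\label{eq:jacobi}
   \bigl|\nabla_sv_j-(P_j^{-1}\xi'-\xi)\bigr|
   \le\kappa|v_j|^2\bigl(|\xi|+|\xi'|\bigr).
\end{equation}
Next move only the vertex $x_j$, with velocity $\xi$, and keep $y_j$
parallel. The derivative of $S$ is
\[
   \inner{y_{j-1}}{\nabla_sv_{j-1}}+\inner{y_j}{\nabla_sv_j}
   -\tau\inner{\nabla_xK_{t_j}(z_j)}{\xi}.
\]
Applying~\eqref{eq:jacobi} to the two edges at $x_j$
proves~\eqref{eq:hor}.
\end{proof}

\section{Almost critical points}\label{sec:critical}

\subsection{Existence}

We use the Brouwer degree in the following form. Let $D$ be a closed ball
about the origin in a Euclidean space $V$. If $\Psi_s:D\to V$ is a
continuous homotopy such that $\Psi_0$ is the inclusion and no $\Psi_s$
has a zero on $\p D$, then every $\Psi_s$ has a zero in $D$.

\begin{proposition}[Almost critical point]\label{pr:exist}
For every sufficiently large $N$ there is a point $\bz=(\bx,\by)\in E$ at
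which
\begin{equation}\label{eq:almost}
   S\ge c,\qquad |\nabla_\bx S|\le\tau^2,\qquad
   (1+|\by|)\,|\nabla_\by S|\le\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$ so large that $\tau\ell\le\delta/2$ and
$\tau\|\nabla_yK\|_\infty+\tau^2\le\delta/2$.

\step{1}{We have $S\ge c$ on $\Oo$. Some fibre of $E$ contains a closed
ball $D$ about the origin such that $S<c$ on $\p D$.}

The first claim is (K1). For the second, take the polygon $\bx^*$ with
vertices $\gamma(t_j)$. Its edges are arcs of $\gamma$, so $\bx^*\in B$
and $|v_j|=\tau\ell$. By (K2),
\[
   S(\bx^*,\by)\le C-(\lambda-\ell)\,\tau\sum_j|y_j| .
\]
Since $\ell<\lambda$, any sufficiently large ball in the fibre
$V:=E_{\bx^*}$ will do.

\medskip
Choose a smooth compactly supported function $\chi:B\to[0,1]$ which is
equal to $1$ on $B_0$, and consider the ordinary differential equation
\begin{equation}\label{eq:flow}
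   \p_s\bx=-\chi(\bx)\,\nabla_\bx S,\qquad
   \nabla_s\by=-\nabla_\by S
\end{equation}
on $E$. The base point of a solution is either constant or stays in the
support of $\chi$. Its fibre component grows at most linearly, because
$\nabla_\by S$ is bounded by~\eqref{eq:vert} and (K3).
Therefore~\eqref{eq:flow} has a global flow $\varphi_s$. Along its
trajectories
\[
   \frac{d}{ds}S=-e,\qquad
   e:=\chi\,|\nabla_\bx S|^2+|\nabla_\by S|^2\ge0 .
\]

\step{2}{There is a trajectory on which $S\ge c$ for all $s\ge0$.}

For $\bz\in D$ and $s\ge0$, transport $\varphi_s(\bz)$ in parallel back
along the path traced by its base point, and call the result
$\Psi_s(\bz)\in V$. This is a continuous homotopy, $\Psi_0$ is the
inclusion, and $\Psi_s(\bz)=0$ if and only if $\varphi_s(\bz)\in\Oo$. If
$\bz\in\p D$, then $S(\varphi_s(\bz))\le S(\bz)<c$, and so
$\varphi_s(\bz)\notin\Oo$ by Step~1. Hence each $\Psi_s$ has a zero, that
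is, $\varphi_s(D)$ meets $\Oo$. It follows that the compact sets
\[
   \{\bz\in D:\ S(\varphi_s(\bz))\ge c\},\qquad s\ge0,
\]
are nonempty. They decrease with $s$, and therefore have a common point.
Its trajectory is the required one.

\step{3}{Some point of this trajectory satisfies~\eqref{eq:almost}.}

Since $S$ is bounded below on the trajectory, $I:=\int_0^\infty e\,ds$ is
finite. We have $|\nabla_s\by|\le\sqrt e$, so the Cauchy--Schwarz
inequality gives $|\by(s)|\le|\by(0)|+\sqrt{sI}$. Thus $(1+|\by(s)|)^2$
grows at most linearly in $s$, and its reciprocal is not integrable over
$[0,\infty)$. Since $e$ is integrable, there is an $s\ge0$ at which
\[
   (1+|\by|)^2\,e\le\tau^4 .
\]
There the first and third inequalities in~\eqref{eq:almost} hold. The
third one and~\eqref{eq:vert} show that
$|v_j|\le\tau\|\nabla_yK\|_\infty+\tau^2\le\delta/2$ for all $j$. Hence
$\chi(\bx)=1$, and the second inequality holds as well.
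\end{proof}

\subsection{Apriori bound}

\begin{proposition}[Approximate orbit]\label{pr:bound}
If $N$ is sufficiently large and $\bz\in E$ satisfies~\eqref{eq:almost},
then $|y_j|\le C$ and
\begin{align}
   v_j&=\tau\nabla_yK_{t_j}(z_j)+O(\tau^2),\label{eq:x}\\
   y_j-P_{j-1}y_{j-1}&=-\tau\nabla_xK_{t_j}(z_j)+O(\tau^2)\label{eq:y}
\end{align}
for $0\le j<N$. Moreover,
\begin{equation}\label{eq:action}
   \tau\sum_{j=0}^{N-1}G_{t_j}(z_j)\ge c-\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
In view of~\eqref{eq:almost}, equation~\eqref{eq:vert} gives~\eqref{eq:x}
and equation~\eqref{eq:euler} gives~\eqref{eq:action}. Once
$\tau^2<c-b$, inequality~\eqref{eq:action} and (K4) show that
$|y_k|<\rho$ for some index $k$.

Let $Y:=\max_j|y_j|$. By~\eqref{eq:x} and (K3) we have $|v_j|\le C\tau$,
so~\eqref{eq:hor} and~\eqref{eq:almost} yield
\begin{equation}\label{eq:yY}
   \bigl|y_j-P_{j-1}y_{j-1}+\tau\nabla_xK_{t_j}(z_j)\bigr|
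   \le C\tau^2(1+Y).
\end{equation}
Parallel transport is an isometry, so (K3) implies
$|y_j|\le|y_{j-1}|+C\tau+C\tau^2Y$. Every vertex is reached from the
$k$-th one in fewer than $N$ steps. Hence
\[
   Y\le\rho+C+C\tau Y .
\]
For $C\tau\le1/2$ this gives $Y\le2(\rho+C)$, and then~\eqref{eq:yY}
becomes~\eqref{eq:y}.
\end{proof}

\section{Periodic orbits and BPS-capacity}\label{sec:orbits}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each large $N$ take a point $\bz$ as in Proposition~\ref{pr:exist}.
Join its components to a loop $z^N=(x^N,y^N):[0,1]\to TM$ with
$z^N(t_j)=z_j$ as follows. On $[t_j,t_{j+1}]$ the curve $x^N$ runs
through the $j$-th edge at constant speed, and $y^N$ is affine in a
parallel frame along this edge. In that frame the derivatives are
constant, namely
\[
   \dot x^N=v_j/\tau,\qquad
   \nabla_ty^N=(y_{j+1}-P_jy_j)/\tau .
\]
By Proposition~\ref{pr:bound}, the loops $z^N$ lie in a fixed compact set
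and are uniformly Lipschitz. In particular, $z^N(t)$ is within $O(\tau)$
of both $z_j$ and $z_{j+1}$ for $t\in[t_j,t_{j+1}]$. Since $K$ is smooth,
\eqref{eq:x} and~\eqref{eq:y} show that
\[
   \dot z^N=X_{K_t}(z^N)+O(\tau)
\]
on each of these intervals, except possibly the last one (we do not
assume $K_0=K_1$). The last interval has length $\tau$, and both
$\dot z^N$ and $X_{K_t}(z^N)$ are bounded on it. Consequently, for each
fixed smooth function $f$ on $TM$ and all $t\in[0,1]$,
\[
   f(z^N(t))-f(z^N(0))=\int_0^t(X_{K_s}f)(z^N(s))\,ds+O(\tau).
\]

By the Arzel\`a--Ascoli theorem a subsequence of the $z^N$ converges
uniformly to a loop $z=(x,y)$. The last identity holds for $z$ without
error term, so $z$ is a 1-periodic orbit of $K$. Uniformly close loops
are homotopic, and hence $[x]=\alpha$. Passing to the limit in the
Riemann sums~\eqref{eq:action}, we obtain
\[
   \Aa_K(z)=\int_0^1G_t(z(t))\,dt\ge c .
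\]
By (K4) there is a time at which $|y|<\rho$. The hypersurface
$\{|y|=\rho\}$ consists of rest points, because $dH_t$ vanishes there and
$h'(\rho)=0$. By uniqueness of solutions, $z$ cannot reach it. Thus $z$
lies in the open set $\{|y|<\rho\}$, where $K=H$. Therefore
$z\in\Pp(H;\alpha)$ and $\Aa_H(z)=\Aa_K(z)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $m:=\max\{\ell_\alpha,a\}\ge0$. Theorem~\ref{thm:A}, applied to each
$c>m$, shows that the capacity is at most $m$.

For the reverse inequality we use a radial Hamiltonian, as in~\cite{BPS}.
Given $0<c<m$, choose a smooth function $f:[0,1]\to\R$ which equals $-c$
near $0$, vanishes near $1$, and satisfies $0\le f'<m$. On a 1-periodic
orbit of $f(|y|)$ the norm $r=|y|$ is constant. The orbit projects to a
closed geodesic of length $f'(r)<m$, and its action is
\[
   rf'(r)-f(r)=rf'(r)+\int_r^1f'(s)\,ds<m .
\]
If $m=\ell_\alpha$, no orbit represents $\alpha$. If $m=a$, no orbit has
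action at least $a$. So the capacity is at least $m$.
\end{proof}

\begin{remark}[Finsler metrics]\rm
The proof of Theorem~\ref{thm:A} also covers the extension by Gong and
Xue~\cite{GX}, in which $DT^*M$ is replaced by $\{F^*<1\}$ for the dual
$F^*$ of a Finsler metric $F$, and lengths are measured with $F$. Define
polygons and gradients with an auxiliary Riemannian metric, put
$K:=H+h(F^*)$, and let $\gamma$ be a closed $F$-geodesic in $\alpha$ of
constant $F$-speed $\ell<\lambda$. Then (K1), (K2) and (K4) hold with
$F^*$ in place of $|y|$, and $\nabla_yK$ is still bounded. Two estimates
change. In Step~1 of Proposition~\ref{pr:exist} we use
$\inner{y_j}{v_j}\le F^*(y_j)F(v_j)$ and $F(v_j)=\tau\ell+O(\tau^2)$. In
Proposition~\ref{pr:bound} we only have $|\nabla_xK|\le C(1+|y|)$.
Then~\eqref{eq:hor} gives $1+|y_j|\le(1+C\tau)(1+|y_{j-1}|)$ for large
$N$, and iterating from an index $k$ with $F^*(y_k)<\rho$ again bounds
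$Y$.
\end{remark}

\end{document}
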